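\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\renewcommand{\O}{\Omega}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\Dt}{\mathcal{D}_t}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title[Anisotropic Ginzburg--Landau flow: a short proof]
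{A short proof of the sharp interface limit\\ of an anisotropic
Ginzburg--Landau flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Liu proved that well-prepared solutions of a Ginzburg--Landau system with a
divergence term converge to a unit vector field inside a surface moving by mean
curvature and to zero outside, and that this field is tangent to the surface.
We give a short, self-contained proof. The modulated energy is written as a sum
of squares and estimated by testing the equation with one corotational
derivative. Tangency then follows from an $L^2$ bound on the divergence. The
argument improves the $L^1$ rate from $\e^{1/4}$ to $\e^{1/2}$, and the
regularity of the limit up to the interface from $W^{1,6/5}$ to $W^{1,2}$. In
two dimensions we also obtain the Oseen--Frank equation for the limit without
assuming that the anisotropy is small.

\medskip
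\noindent\textbf{Keywords:} modulated energy, mean curvature flow,
isotropic--nematic transition, tangential anchoring.

\medskip
\noindent\textbf{Mathematics Subject Classification:} 53E10, 35R35, 35K58.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the elastic constants of a liquid crystal are unequal, the molecules prefer
a particular angle with the boundary between the nematic and isotropic phases.
A basic model for this effect is the energy
\begin{equation}\label{energy}
A_\e(\uu)=\int_\O\Big(\frac{\e\mu}2|\div\uu|^2+\frac\e2|\nabla\uu|^2
+\frac1\e F(\uu)\Big)\,dx,\qquad \uu:\O\to\R^3 .
\end{equation}
Here $\O\subset\R^d$ is a bounded $C^3$ domain, $d\in\{2,3\}$, $\mu>0$ is fixed,
$\e\in(0,1]$, and $F\geq0$ vanishes exactly on $\{0\}\cup\mathbb S^2$. We
consider the limit $\e\to0$ of the gradient flow
\begin{subequations}\label{system}
\begin{align}
\p_t\uu_\e&=\Delta\uu_\e+\mu\nabla\div\uu_\e-\e^{-2}DF(\uu_\e)
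 &&\text{in }\O\times(0,T),\label{GL}\\
\uu_\e(\cdot,0)&=\uu_\e^{in}&&\text{in }\O,\\
\uu_\e&=0&&\text{on }\p\O\times(0,T).
\end{align}
\end{subequations}

Static problems of this type were studied by Golovaty, Novack, Sternberg and
Venkatraman \cite{GNSV}, by Lin--Wang \cite{LW} for Ericksen's model, and by
Lin--Wang--Zhang \cite{LWZ} for the Landau--de Gennes model. For the dynamics,
the classical results on the scalar Allen--Cahn equation \cite{ESS,Ilm} depend
on the maximum principle, and two other methods have been used for systems. One
is matched asymptotic expansion \cite{dMS}, which Dong--Ren--Wang \cite{DRW}
carried out for an anisotropic Landau--de Gennes flow. The other is the modulated
energy method of Fischer--Laux--Simon \cite{FLS}, extended to systems in
\cite{LL,FM}. Liu \cite{Liu} determined the limit of \eqref{system} by combining
the second method with geometric measure theory. We know of no other proof of
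that theorem, and our purpose is to give a simpler one.

We keep the setting of \cite{Liu}. Let $I_t\subset\O$, $t\in[0,T]$, be a smooth
family of closed embedded hypersurfaces. Let $\O_t^+$ be the region enclosed by
$I_t$, let $\O_t^-=\O\setminus\overline{\O_t^+}$, and let $\nn$ be the unit normal
pointing into $\O_t^+$. The signed distance $d_I$ to $I_t$ is positive in
$\O_t^+$, and $B_\delta(I_t)=\{|d_I(\cdot,t)|<\delta\}$. Fix $\delta_0\in(0,1)$
such that, for all $t$, the nearest point projection $P_I$ is smooth on
$B_{4\delta_0}(I_t)$ and $\operatorname{dist}(I_t,\p\O)\geq4\delta_0$. Put
\begin{equation}\label{xi}
\bxi=\phi(d_I/\delta_0)\nabla d_I,\qquad
\eta(s)=\max\{-\delta_0,\min\{s,\delta_0\}\}.
\end{equation}
The cut-off $\phi$ is smooth, even, decreasing on $[0,1]$, positive on $(-1,1)$
and zero elsewhere, and $1-4s^2\leq\phi(s)\leq1-s^2/2$ for $|s|\leq1/2$.

The potential is $F(\uu)=f(|\uu|)=\frac12g^2(|\uu|)$, where
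$f\in C^\infty([0,\infty))$ vanishes exactly at $0$ and $1$, and $g\geq0$ is
locally Lipschitz. For some $s_0,c_0\in(0,1)$,
\begin{subequations}\label{f}
\begin{align}
&f'>0\text{ on }(0,s_0),\qquad f'<0\text{ on }(s_0,1),\label{f1}\\
&f'(0)=f'(1)=0,\qquad f''(0),\,f''(1)>0,\label{f2}\\
&2c_0^2s^2\leq f(s)\leq2c_0^{-2}s^2\quad\text{for }s\geq100.\label{f3}
\end{align}
\end{subequations}
Set
\[
\psi_\e=\int_0^{|\uu_\e|}g(s)\,ds,\qquad \sigma=\int_0^1g(s)\,ds,\qquad
\chi=\1_{\O_t^+}-\1_{\O_t^-}.
\]
With $s^\pm=\max\{\pm s,0\}$, the two modulated energies are
\begin{align}
E_\e[\uu_\e|I]&=A_\e(\uu_\e)-\int_\O\bxi\cdot\nabla\psi_\e\,dx,\label{E}\\
B[\uu_\e|I]&=\int_\O\Big(\big(\sigma\chi-\sigma+2(\psi_\e-\sigma)^-\big)\eta(d_I)
 +(\psi_\e-\sigma)^+|\eta(d_I)|\Big)\,dx.\label{B}
\end{align}

\begin{theorem}\label{main}
In this setting, let $I_t$ move by mean curvature. Suppose that
$\uu_\e^{in}\in W_0^{1,2}(\O)$ and that, with $c_1$ independent of $\e$,
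\begin{equation}\label{initial}
A_\e(\uu_\e^{in})\leq c_1,\qquad
E_\e[\uu_\e^{in}|I_0]+B[\uu_\e^{in}|I_0]\leq c_1\e .
\end{equation}
Then the solutions of \eqref{system} satisfy, with $C_1$ independent of $\e$,
\begin{align}
\sup_{t\in[0,T]}E_\e[\uu_\e|I]+\sup_{t\in[0,T]}B[\uu_\e|I]&\leq C_1\e,\label{mainE}\\
\sup_{t\in[0,T]}\int_\O|\psi_\e-\sigma\1_{\O_t^+}|\,dx&\leq C_1\e^{1/2}.\label{mainL1}
\end{align}
Every sequence $\e_k\downarrow0$ has a subsequence along which
\begin{equation}\label{mainconv}
\uu_{\e_k}\to\uu\quad\text{in }C([0,T];L^2(\O)),
\end{equation}
and the limit satisfies
\begin{subequations}
\begin{align}
&\uu\in L^\infty(0,T;W^{1,2}(\O_t^+;\mathbb S^2)),\qquad
 \p_t\uu\in L^2(0,T;L^2(\O_t^+)),\label{mainreg}\\
&\uu(\cdot,t)=0\quad\text{a.e. in }\O_t^-,\text{ for every }t\in[0,T],\label{mainzero}\\
&\uu(\cdot,t)\cdot\nn=0\quad\mathcal H^{d-1}\text{-a.e. on }I_t,
 \text{ for every }t\in[0,T].\label{mainbc}
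\end{align}
\end{subequations}
In \eqref{mainbc} the trace is taken from $\O_t^+$.
\end{theorem}

This contains \cite[Theorem 1.1]{Liu}. There the hypotheses are the same, the
rate in \eqref{mainL1} is $\e^{1/4}$, the convergence \eqref{mainconv} is local in
$\O\setminus I_t$, the spatial exponent in \eqref{mainreg} is $6/5$, and
\eqref{mainbc} holds for almost every $t$. Examples of data satisfying
\eqref{initial} are constructed in the same paper.

Three changes make the proof short.

First, we write the integrand of $E_\e$ as a sum of squares and compute directly
with the quantities being squared. The diffuse normal, the diffuse mean curvature
and the projections of $\nabla\uu_\e$ used in \cite{LL,Liu} are then not needed,
and neither are the coercivity estimates attached to them. Completing the square
is the classical device of Bogomol'nyi and Modica--Mortola. To our recollection,
a matrix-valued square of the kind used here also occurs in \cite{FM}.

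Second, we test the equation with a derivative that follows both the motion of
$I_t$ and the rotation of its normal. It resembles the corotational derivative of
Ericksen--Leslie theory. In \cite{Liu} the inequality for $\mu=0$ is derived
first, and the additional terms are handled afterwards by tangential gradient
estimates and the wedge product of \eqref{GL} with $\uu_\e$. Our rotation uses the
same symmetry as that wedge product, but it cancels the singular term pointwise,
so one computation suffices.

Third, the modulated energy bounds $\div\uu_\e$ in $L^2$ across the interface, so
the normal component of the limit cannot jump. This replaces the selection of
level sets, the $SBV$ compactness theorem and the blow-up argument of \cite{Liu}.
The observation that a square integrable divergence forces tangency appears in
\cite{GNSV}, for a static problem in another scaling. In \cite{LWZ} an anchoring
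condition is likewise obtained directly from strong convergence.

The second theorem of \cite{Liu} identifies the equation for $\uu$ when $d=2$. It
is not needed for Theorem \ref{main}, but it also has a short proof. Write
\[
Q(\uu,\bPsi)=\int\Big(\sum_i(\p_i\uu\wedge\uu)\cdot\p_i\bPsi
-\mu(\div\uu)\big(\uu\cdot\rot\bPsi-\bPsi\cdot\rot\uu\big)\Big)\,dx,
\]
where $\wedge$ is the cross product and $\rot$ is the curl.

\begin{theorem}\label{OF}
Assume in addition that $d=2$, that $g$ is globally Lipschitz and that $f''$ is
bounded below. Then, for any $\mu>0$, the limit in \eqref{mainconv} satisfies
\begin{equation}\label{weakOF}
\int_{\O_t^+}(\p_t\uu\wedge\uu)\cdot\bPsi\,dx+Q(\uu,\bPsi)=0
\end{equation}
for almost every $t\in(0,T)$ and all $\bPsi\in C_c^1(\O_t^+;\R^3)$.
\end{theorem}

In \cite[Theorem 1.2]{Liu}, $\mu$ is small and, among other conditions,
$f(s)=(s-1)^2$ for $s\geq3/4$. Such $f$ satisfy the assumptions above.

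Section \ref{sec:prelim} sets up the geometry and the sum of squares. Section
\ref{sec:uniform} contains the main computation. Section \ref{sec:bulk} treats
$B$ and the convergence of $\uu_\e$, and Section \ref{sec:anchor} completes the
proof of Theorem \ref{main}. Theorem \ref{OF} is proved in Section \ref{sec:OF}.
No result of the papers cited above is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and basic bounds}
Constants $c,C>0$ may depend on $\O,I,T,\delta_0,\phi,f,\mu$ and $c_1$, but not on
$\e$ or $t$. Repeated indices $i,j$ are summed from $1$ to $3$. If $d=2$, then
$\p_3=0$ and planar vectors have third component zero. We often omit $dx$.

As in \cite{Liu}, solutions of \eqref{system} are strong solutions:
\[
\uu_\e\in L^2(0,T;W^{2,2}\cap W_0^{1,2}(\O)),\qquad
\p_t\uu_\e\in L^2(\O\times(0,T)).
\]
They belong to $C([0,T];W_0^{1,2}(\O))$, and testing \eqref{GL} with $\p_t\uu_\e$
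gives
\begin{equation}\label{diss}
A_\e(\uu_\e(t))+\e\int_0^t\!\!\int_\O|\p_t\uu_\e|^2=A_\e(\uu_\e^{in})\leq c_1,
\qquad t\in[0,T].
\end{equation}
By \eqref{f3} we have $|\uu_\e|^2\leq C(1+F(\uu_\e))$. Hence, for every $t$ and
every measurable $S\subset\O$,
\begin{equation}\label{basic}
\int_\O|\nabla\uu_\e|^2\leq C\e^{-1},\qquad \int_S|\uu_\e|^2\leq C(|S|+\e).
\end{equation}

\subsection{The modulated energy as a sum of squares}
Let $\zeta=|\eta(d_I)|=\min\{|d_I|,\delta_0\}$. The properties of $\phi$ give
\begin{equation}\label{zeta}
c\zeta^2\leq1-|\bxi|\leq C\zeta^2 .
\end{equation}
We extend the mean curvature vector as in \cite{FLS,Liu}. Take
$\eta_0\in C_c^\infty((-2\delta_0,2\delta_0))$ equal to $1$ on
$[-\delta_0,\delta_0]$, and set
\[
\kappa=-(\Delta d_I)\circ P_I,\qquad \HH=\eta_0(d_I)\,\kappa\,\nabla d_I,\qquad
\Dt=\p_t+\HH\cdot\nabla .
\]
The fields $\bxi$ and $\HH$ are smooth and compactly supported in $\O$.

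\begin{lemma}
Almost everywhere in $\O\times(0,T)$,
\begin{subequations}
\begin{gather}
\Dt\,\eta(d_I)=0,\qquad \Dt\xi_i=-\xi_j\,\p_iH_j,\label{transport}\\
(\bxi\cdot\nabla)\HH=0,\label{normalH}\\
|\div\bxi+\HH\cdot\bxi|\leq C\zeta.\label{curv}
\end{gather}
\end{subequations}
\end{lemma}

\begin{proof}
In $B_{\delta_0}(I_t)$ the function $-\p_td_I$ is the normal velocity at the point
$P_I$, which is $\kappa$. So $\Dt d_I=0$ there. Hence $\Dt\beta(d_I)=0$ a.e. for
every Lipschitz $\beta$ that is constant on $(-\infty,-\delta_0]$ and on
$[\delta_0,\infty)$. The choice $\beta=\eta$ gives the first identity in
\eqref{transport}. For the second, choose $\beta'=\phi(\cdot/\delta_0)$, so that
$\bxi=\nabla\beta(d_I)$, and apply $\p_i$.

In $B_{\delta_0}(I_t)$ the field $\HH$ is constant along normal segments, and
outside this set $\bxi=0$. This gives \eqref{normalH}. Finally,
$\div\bxi+\HH\cdot\bxi$ is bounded and Lipschitz, and on $I_t$ it equals
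$\Delta d_I+\kappa=0$.
\end{proof}

Now define
\begin{equation}\label{wz}
\ww_\e=\frac{g(|\uu_\e|)}{\e}\frac{\uu_\e}{|\uu_\e|},\qquad
\zz_{\e,i}=\p_i\uu_\e-\xi_i\ww_\e,\qquad |\zz_\e|^2=\sum_i|\zz_{\e,i}|^2,
\end{equation}
with $\ww_\e=0$ where $\uu_\e=0$. The vector $\ww_\e$ is parallel to $\uu_\e$, and
$|\ww_\e|^2=2\e^{-2}F(\uu_\e)$. The map $\uu\mapsto\int_0^{|\uu|}g$ is $C^1$ and its
gradient grows at most linearly. Therefore $\psi_\e$ belongs to
$W^{1,1}(\O\times(0,T))$ and to $C([0,T];W^{1,1}(\O))$, with
\begin{equation}\label{chain}
\p_i\psi_\e=\e\,\ww_\e\cdot\p_i\uu_\e,\qquad \p_t\psi_\e=\e\,\ww_\e\cdot\p_t\uu_\e .
\end{equation}
It follows that $\EE_\e:=\e^{-1}E_\e[\uu_\e|I]=\int_\O e_\e$, where
\begin{equation}\label{squares}
\begin{split}
e_\e&=\tfrac12\big(\mu|\div\uu_\e|^2+|\nabla\uu_\e|^2+|\ww_\e|^2\big)
 -\xi_i\,\ww_\e\cdot\p_i\uu_\e\\
&=\tfrac12\big(\mu|\div\uu_\e|^2+|\zz_\e|^2+(1-|\bxi|^2)|\ww_\e|^2\big).
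\end{split}
\end{equation}
By \eqref{zeta} and $|\nabla\uu_\e|\leq|\zz_\e|+|\ww_\e|$, we have pointwise
\begin{equation}\label{coercive}
\mu|\div\uu_\e|^2+|\zz_\e|^2+\zeta^2\big(|\ww_\e|^2+|\nabla\uu_\e|^2\big)\leq Ce_\e .
\end{equation}

\section{Uniform estimates}\label{sec:uniform}

Let $R$ be the antisymmetric matrix with entries $R_{ij}=\p_jH_i-\p_iH_j$. By
\eqref{transport} and \eqref{normalH} we have $\Dt\bxi=R\bxi$, so $R$ is the rate
at which the normal turns. We measure the change of $\uu_\e$ relative to this
rotation:
\begin{equation}\label{v}
\vv_\e=\Dt\uu_\e-R\uu_\e .
\end{equation}

\begin{theorem}\label{thm:uniform}
Under the hypotheses of Theorem \ref{main},
\begin{equation}\label{uniform}
\sup_{t\in[0,T]}\EE_\e(t)+\int_0^T\!\!\int_\O|\vv_\e|^2\leq C.
\end{equation}
\end{theorem}

\begin{proof}
We drop the index $\e$ and integrate over $\O$. Put
\[
q=\div\uu,\qquad \yy=(\HH\cdot\nabla)\uu-R\uu,\qquad \NN=(\div\bxi)\ww-\p_t\uu ,
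\]
so that $\p_t\uu=\vv-\yy$. We have $\e\EE=A_\e(\uu)+\int\psi\div\bxi$. By
\eqref{diss} and \eqref{chain}, $\EE$ is therefore absolutely continuous, and for
a.e. $t$
\begin{equation}\label{split}
\EE'=\int\big(\NN\cdot\p_t\uu-\p_t\xi_i\,\ww\cdot\p_i\uu\big)
=\int\NN\cdot\vv-\int\big(\NN\cdot\yy+\p_t\xi_i\,\ww\cdot\p_i\uu\big).
\end{equation}
Fix such a time at which \eqref{GL} holds and
$\uu\in W^{2,2}(\O)\subset L^\infty(\O)$.

\smallskip
\emph{Step 1: the first integral.} Since $\p_i\uu=\zz_i+\xi_i\ww$,
\[
\NN=-\vv+H_i\zz_i+(\div\bxi+\HH\cdot\bxi)\ww-R\uu .
\]
So \eqref{curv} and \eqref{coercive} give $|\NN+\vv|^2\leq C(e+|\uu|^2)$, and
\begin{equation}\label{step1}
\NN\cdot\vv\leq-\tfrac12|\vv|^2+C(e+|\uu|^2).
\end{equation}

\smallskip
\emph{Step 2: the second integral.} The field $\yy$ lies in $W^{1,2}(\O)$ and has
compact support. Testing \eqref{GL} with it, we get
\begin{equation}\label{test}
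\int\NN\cdot\yy=\int\Big(\p_i\uu\cdot\p_i\yy+\mu q\div\yy
+\e^{-2}DF(\uu)\cdot\yy+(\div\bxi)\,\ww\cdot\yy\Big).
\end{equation}
To compute the four terms, recall that $R$ and $\p_iR$ are antisymmetric and that
$\ww$ and $DF(\uu)$ are parallel to $\uu$. Also, by \eqref{normalH},
\begin{equation}\label{replace}
\p_iH_j\,\p_i\uu=\p_iH_j\,\zz_i\qquad\text{for each }j.
\end{equation}
These facts give
\begin{subequations}\label{terms}
\begin{align}
\p_i\uu\cdot\p_i\yy&=\tfrac12\HH\cdot\nabla|\nabla\uu|^2
 +\p_iH_j\,\zz_i\cdot\p_j\uu-\zz_i\cdot(\p_iR)\uu,\\
\div\yy&=\HH\cdot\nabla q+(\p_jH_i-R_{ij})\,\p_iu_j-(\p_iR_{ij})u_j\nonumber\\
&=\HH\cdot\nabla q+\p_i\HH\cdot\zz_i-(\p_iR_{ij})u_j,\label{divy}\\
\e^{-2}DF(\uu)\cdot\yy&=\tfrac12\HH\cdot\nabla|\ww|^2 .
\end{align}
\end{subequations}
The rotation is needed in \eqref{divy}. It turns $\p_jH_i$ into $\p_iH_j$, to
which \eqref{replace} applies.

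For the fourth term, $\ww\cdot\yy=\e^{-1}\HH\cdot\nabla\psi$. By \eqref{normalH},
\[
(\div\bxi)\HH-(\div\HH)\bxi-(\HH\cdot\nabla)\bxi=\p_j(\xi_j\HH-H_j\bxi).
\]
This field has compact support and zero divergence, so it is orthogonal to
$\nabla\psi$. With \eqref{chain} this means
\begin{equation}\label{fourth}
\int(\div\bxi)\,\ww\cdot\yy
=\int\big((\div\HH)\,\xi_i+\HH\cdot\nabla\xi_i\big)\,\ww\cdot\p_i\uu .
\end{equation}

Insert \eqref{terms} and \eqref{fourth} into \eqref{test}, and integrate
$\frac12\HH\cdot\nabla(|\nabla\uu|^2+\mu q^2+|\ww|^2)$ by parts. By the first line
of \eqref{squares}, the terms containing $\div\HH$ add up to $-e\div\HH$. Thus
\[
\int\big(\NN\cdot\yy+\p_t\xi_i\,\ww\cdot\p_i\uu\big)
=\int\Big(-e\div\HH+\p_iH_j\,\zz_i\cdot\p_j\uu+(\Dt\xi_i)\,\ww\cdot\p_i\uu+J\Big),
\]
where
\[
J=\mu q\big(\p_i\HH\cdot\zz_i-(\p_iR_{ij})u_j\big)-\zz_i\cdot(\p_iR)\uu .
\]
By \eqref{transport} and \eqref{replace}, the two middle terms add up to
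\[
\p_iH_j\,\zz_i\cdot(\p_j\uu-\xi_j\ww)=\p_iH_j\,\zz_i\cdot\zz_j .
\]
Apart from $-e\div\HH$, the integrand on the right is therefore a quadratic form
in $(q,\zz,\uu)$ with bounded coefficients. By \eqref{coercive},
\begin{equation}\label{step2}
\Big|\int\big(\NN\cdot\yy+\p_t\xi_i\,\ww\cdot\p_i\uu\big)\Big|\leq C\int(e+|\uu|^2).
\end{equation}

\smallskip
\emph{Step 3: conclusion.} From \eqref{split}, \eqref{step1}, \eqref{step2} and
\eqref{basic},
\[
\EE'+\frac12\int|\vv|^2\leq C(\EE+1).
\]
Since $\EE\geq0$ and $\EE(0)\leq c_1$, Gr\"onwall's inequality gives
\eqref{uniform}.
\end{proof}

Together with \eqref{coercive}, the theorem yields, for every $t\in[0,T]$,
\begin{equation}\label{bounds}
\|\div\uu_\e\|_{L^2(\O)}+\|\zz_\e\|_{L^2(\O)}+\|\zeta\ww_\e\|_{L^2(\O)}
+\|\zeta\nabla\uu_\e\|_{L^2(\O)}\leq C.
\end{equation}

\section{Estimates in the bulk}\label{sec:bulk}

The first step below is the weighted Gr\"onwall argument of \cite{FLS,Liu},
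applied to a single function.

\begin{theorem}\label{thm:bulk}
Under the hypotheses of Theorem \ref{main}, the function
$m=|\psi_\e-\sigma\1_{\O_t^+}|$ satisfies, for every $t\in[0,T]$,
\[
B[\uu_\e|I]\leq2\int_\O\zeta m\leq C\e,\qquad \int_\O m\leq C\e^{1/2}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the weighted error.} The integrand of \eqref{B} equals
\[
\zeta\big(2(\psi_\e-\sigma)^-+(\psi_\e-\sigma)^+\big)\ \text{ in }\O_t^+,\qquad
\zeta\big(2\min\{\psi_\e,\sigma\}+(\psi_\e-\sigma)^+\big)\ \text{ in }\O_t^- .
\]
So $b(t)=\int_\O\zeta m$ satisfies $b\leq B[\uu_\e|I]\leq2b$. The function
$\zeta m=|\zeta\psi_\e-\sigma\eta(d_I)^+|$ belongs to $W^{1,1}(\O\times(0,T))$.
By \eqref{transport}, \eqref{chain} and $\ww_\e\cdot R\uu_\e=0$,
\[
|\Dt(\zeta m)|\leq\zeta|\Dt\psi_\e|=\e\zeta|\ww_\e\cdot\vv_\e| .
\]
Hence, by \eqref{bounds},
\[
b'=\int_\O\big(\Dt(\zeta m)+\zeta m\div\HH\big)\leq C\e\|\vv_\e\|_{L^2(\O)}+Cb .
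\]
As $b(0)\leq c_1\e$, Gr\"onwall's inequality and \eqref{uniform} give $b\leq C\e$.

\smallskip
\emph{Step 2: the unweighted error.} For fixed $t$, the function
\[
h=\eta(d_I)\,m=\eta(d_I)^+|\psi_\e-\sigma|-\eta(d_I)^-\psi_\e
\]
belongs to $W^{1,1}(\O)$. Since $\bxi\cdot\nabla\eta(d_I)=|\bxi|$, it satisfies
$\bxi\cdot\nabla h\geq|\bxi|m-\zeta|\nabla\psi_\e|$. Also $|h|=\zeta m$, and
$1\leq|\bxi|+C\zeta$ by \eqref{zeta}. Therefore
\[
\int_\O m\leq Cb-\int_\O h\div\bxi+\int_\O\zeta|\nabla\psi_\e|
\leq Cb+\e\|\zeta\ww_\e\|_{L^2(\O)}\|\nabla\uu_\e\|_{L^2(\O)} .
\]
The right side is at most $C\e^{1/2}$, by Step 1, \eqref{bounds} and
\eqref{basic}.
\end{proof}

From now on an index $k$ stands for $\e_k$.

\begin{prop}\label{prop:conv}
Every sequence $\e_k\downarrow0$ has a subsequence for which \eqref{mainconv},
\eqref{mainreg} and \eqref{mainzero} hold. Moreover,
$\|\uu(\cdot,t)\|_{W^{1,2}(\O_t^+)}\leq C$ for every $t\in[0,T]$.
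\end{prop}

\begin{proof}
\emph{Step 1: convergence.} By \eqref{v},
\begin{equation}\label{dt}
\p_t\uu_k=\vv_k-(\HH\cdot\nabla)\uu_k+R\uu_k .
\end{equation}
So \eqref{basic}, \eqref{uniform} and \eqref{bounds} bound $\zeta\p_t\uu_k$ in
$L^2(\O\times(0,T))$. Since $\zeta$ is Lipschitz in $(x,t)$, the sequence
$\zeta\uu_k$ is bounded in $C([0,T];W_0^{1,2}(\O))$ and in $W^{1,2}(0,T;L^2(\O))$.
By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in
$C([0,T];L^2(\O))$. For $0<r<\delta_0$, \eqref{basic} with $S=B_r(I_t)$ gives
\[
\int_\O|\uu_k-\uu_l|^2\leq r^{-2}\int_\O|\zeta\uu_k-\zeta\uu_l|^2+C(r+\e_k+\e_l)
\qquad\text{for all }t.
\]
Thus $\uu_k$ is a Cauchy sequence in $C([0,T];L^2(\O))$, which proves
\eqref{mainconv}.

For each $t$, Theorem \ref{thm:bulk} now shows that
$\int_0^{|\uu|}g=\sigma\1_{\O_t^+}$ a.e. in $\O$. The function
$s\mapsto\int_0^sg$ is strictly increasing, so $|\uu|=\1_{\O_t^+}$ a.e. In
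particular \eqref{mainzero} holds.

\smallskip
\emph{Step 2: regularity up to the interface.} Fix $t$. By \eqref{bounds},
$\nabla\uu_k\rightharpoonup\nabla\uu$ in $L^2_{loc}(\O_t^+)$. Along a further
subsequence, which may depend on $t$, we have $\zz_{k,i}\rightharpoonup\bar\zz_i$
in $L^2(\O)$ with $\|\bar\zz_i\|_{L^2(\O)}\leq C$. Because $\ww_k$ is parallel to
$\uu_k$,
\[
\p_i\uu_k\wedge\uu_k=\zz_{k,i}\wedge\uu_k .
\]
Since $\uu_k$ converges strongly in $L^2(\O)$, we obtain
$\p_i\uu\wedge\uu=\bar\zz_i\wedge\uu$ in $\O_t^+$. There $|\uu|=1$, so
$|\p_i\uu|=|\p_i\uu\wedge\uu|\leq|\bar\zz_i|$. This is the asserted bound in
$W^{1,2}(\O_t^+)$.

Finally, let $\bar\vv$ be a weak limit point of $\vv_k$ in $L^2(\O\times(0,T))$.
By \eqref{dt}, $\p_t\uu=\bar\vv-(\HH\cdot\nabla)\uu+R\uu$ in the sense of
distributions on $\{(x,t):0<t<T,\ x\in\O_t^+\}$. The right side is square
integrable on this set, and \eqref{mainreg} follows.
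\end{proof}

\section{Proof of Theorem \ref{main}: The anchoring condition}\label{sec:anchor}

Theorems \ref{thm:uniform} and \ref{thm:bulk} give \eqref{mainE} and
\eqref{mainL1}. In view of Proposition \ref{prop:conv}, only \eqref{mainbc} is
left.

\begin{proof}[Proof of \eqref{mainbc}]
Fix $t\in[0,T]$ and $\theta\in C_c^\infty(\O)$. We have $\uu\in W^{1,2}(\O_t^+)$
and $\uu=0$ in $\O_t^-$. By the divergence theorem and \eqref{mainconv},
\[
\int_{I_t}\theta\,\uu\cdot\nn\,d\mathcal H^{d-1}+\int_{\O_t^+}\theta\div\uu
=-\int_\O\uu\cdot\nabla\theta=\lim_{k\to\infty}\int_\O\theta\div\uu_k .
\]
By \eqref{bounds}, $\div\uu_k$ is bounded in $L^2(\O)$; this is where $\mu>0$
matters. Hence
\[
\Big|\int_{I_t}\theta\,\uu\cdot\nn\,d\mathcal H^{d-1}\Big|\leq C\|\theta\|_{L^2(\O)} .
\]
Replace $\theta$ by $\theta\,\phi(d_I/r)$ and let $r\downarrow0$. The left side
does not change, and the right side tends to zero. Since $\theta$ is arbitrary,
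$\uu\cdot\nn=0$ a.e. on $I_t$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{OF}: The equation in the nematic phase}\label{sec:OF}

As in \cite{Liu}, which follows \cite{CS,DHW,Kor}, we prove strong convergence away
from finitely many points and then remove these points. The difference lies in the
small-energy estimate. We obtain it by integration by parts and Ladyzhenskaya's
inequality, in the manner of Struwe \cite{Str}; see \cite{HX,FHM} for related
estimates with unequal elastic constants. The divergence term then has a good sign
for every $\mu>0$.

In this section $d=2$ and $f$ is as in Theorem \ref{OF}. The two lemmas concern
$W^{2,2}$ solutions of
\begin{equation}\label{elliptic}
\Delta\uu_\e+\mu\nabla\div\uu_\e-\e^{-2}DF(\uu_\e)=\btau_\e\in L^2 .
\end{equation}
We write $a_\e=(|\nabla\uu_\e|^2+|\ww_\e|^2)^{1/2}$, with $\ww_\e$ as in \eqref{wz}.

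\begin{lemma}\label{lem:small}
There are $\lambda\in(0,1)$ and $C$, depending only on $f$ and $\mu$, with the
following property. If \eqref{elliptic} holds in a disc $B_{2r}$ and
$\int_{B_{2r}}a_\e^2\leq\lambda$, then
\[
\int_{B_r}|\nabla^2\uu_\e|^2\leq C\Big(r^{-2}+\int_{B_{2r}}|\btau_\e|^2\Big).
\]
\end{lemma}

\begin{proof}
Drop the index $\e$ and let $\rho=|\uu|$. Near $0$ and $1$ we have $f''\geq c$.
Elsewhere $f\geq c$ and $f''$ is bounded below. Thus $f''\geq c-Cf$ on
$[0,\infty)$. Also $f'(s)/s\geq-|f'(s)|/s_0$, by \eqref{f1}. The map $DF$ is $C^1$,
and a.e. on $\{\rho>0\}$
\begin{align*}
\p_i\big(DF(\uu)\big)\cdot\p_i\uu
&=f''(\rho)|\nabla\rho|^2+\frac{f'(\rho)}\rho\big(|\nabla\uu|^2-|\nabla\rho|^2\big)\\
&\geq c|\nabla\rho|^2-C\big(f(\rho)+|f'(\rho)|\big)|\nabla\uu|^2 .
\end{align*}
The inequality also holds a.e. on $\{\rho=0\}$, where $\nabla\uu=0$. Equation
\eqref{elliptic} gives $\e^{-2}|f'(\rho)|\leq C|\nabla^2\uu|+|\btau|$. Since $g$ is
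Lipschitz, $\big|\nabla|\ww|\big|\leq C\e^{-1}|\nabla\rho|$. Hence
\begin{equation}\label{bochner}
\e^{-2}\p_i\big(DF(\uu)\big)\cdot\p_i\uu
\geq c\big|\nabla|\ww|\big|^2-C\big(a^2+|\nabla^2\uu|+|\btau|\big)a^2 .
\end{equation}

Take $\gamma\in C_c^\infty(B_{2r};[0,1])$ with $\gamma=1$ on $B_r$ and
$|\nabla\gamma|\leq C/r$. Two integrations by parts, justified by smooth
approximation in $W^{2,2}$, give
\begin{multline*}
\int(\Delta\uu+\mu\nabla\div\uu)\cdot\p_i(\gamma^2\p_i\uu)\\
\geq\int\gamma^2\big(|\nabla^2\uu|^2+\mu|\nabla\div\uu|^2\big)
-C\int\gamma|\nabla\gamma|\,a\,|\nabla^2\uu| .
\end{multline*}
Now test \eqref{elliptic} with $\p_i(\gamma^2\p_i\uu)$, integrate the potential
term by parts once, and use \eqref{bochner} and Young's inequality. This yields
\[
X:=\int\gamma^2\Big(|\nabla^2\uu|^2+\big|\nabla|\ww|\big|^2\Big)
\leq C\int\big(\gamma^2a^4+\gamma^2|\btau|^2+|\nabla\gamma|^2a^2\big).
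\]
We have $|\nabla a|^2\leq|\nabla^2\uu|^2+\big|\nabla|\ww|\big|^2$. So the embedding
$W^{1,1}(\R^2)\subset L^2(\R^2)$ and the Cauchy--Schwarz inequality give
\[
\int\gamma^2a^4\leq C\Big(\int|\nabla(\gamma a^2)|\Big)^2
\leq C\lambda\Big(X+\int|\nabla\gamma|^2a^2\Big).
\]
Since $X$ is finite, it can be absorbed on the left when $\lambda$ is small.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $\uu_k$ solve \eqref{elliptic} in a bounded open set $U\subset\R^2$, with
$\sup_k\int_U(a_k^2+|\btau_k|^2)<\infty$. Suppose that $\uu_k\to\uu$ in $L^2(U)$
and $|\uu|=1$. Then $Q(\uu_k,\bPsi)\to Q(\uu,\bPsi)$ for all
$\bPsi\in C_c^1(U;\R^3)$.
\end{lemma}

\begin{proof}
Take the cross product of \eqref{elliptic} with $\uu_k$ and integrate against
$\bPsi$. The potential term drops out, and
\begin{equation}\label{wedge}
\int_U(\btau_k\wedge\uu_k)\cdot\bPsi+Q(\uu_k,\bPsi)=0 .
\end{equation}
It suffices to prove the claim along a subsequence of any given subsequence. So we
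may assume that $\btau_k\rightharpoonup\btau$ in $L^2(U)$ and that $a_k^2\,dx$
converges weakly-star to a finite measure $\nu$ on $U$. The set
$\Sigma=\{x:\nu(\{x\})\geq\lambda\}$ is finite. Every other point of $U$ is the
centre of a closed disc of $\nu$-measure less than $\lambda$. By Lemma
\ref{lem:small} and Rellich's theorem, $\uu_k\to\uu$ in
$W^{1,2}_{loc}(U\setminus\Sigma)$. Thus
\begin{equation}\label{wedgelimit}
\int_U(\btau\wedge\uu)\cdot\bPsi+Q(\uu,\bPsi)=0
\end{equation}
whenever $\bPsi$ vanishes near $\Sigma$.

For general $\bPsi$, take smooth $\gamma_r$ with values in $[0,1]$ and
$|\nabla\gamma_r|\leq C/r$, equal to $0$ within distance $r$ of $\Sigma$ and to $1$
beyond distance $2r$. As $r\downarrow0$, $\gamma_r\bPsi\to\bPsi$ boundedly a.e.
and, because $d=2$, weakly in $W^{1,2}$. Since $\uu\in W^{1,2}\cap L^\infty(U)$,
\eqref{wedgelimit} passes to the limit and holds for $\bPsi$. The first term of
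\eqref{wedge} converges to the first term of \eqref{wedgelimit}, so the second
terms converge as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OF}]
Let $U$ be open, with $\overline U\subset\O_t^+$ for all
$t\in[t_1,t_2]\subset[0,T]$, and let $\bPsi\in C_c^1(U;\R^3)$. On
$U\times[t_1,t_2]$ the weight $\zeta$ has a positive lower bound. By \eqref{basic}
and \eqref{bounds}, the quantities $\int_Ua_k^2$ and
\[
\omega_k(t)=|Q(\uu_k(t),\bPsi)-Q(\uu(t),\bPsi)|
\]
are therefore bounded uniformly in $k$ and $t\in[t_1,t_2]$. By \eqref{dt},
$\ell_k(t)=\|\p_t\uu_k(t)\|_{L^2(U)}$ is bounded in $L^2(t_1,t_2)$.

Fix $M>0$. For a.e. $t$, apply Lemma \ref{lem:Q} with $\btau_k=\p_t\uu_k(t)$ along
the indices for which $\ell_k(t)\leq M$. This shows that
$\omega_k\1_{\{\ell_k\leq M\}}\to0$ a.e. By dominated convergence and Chebyshev's
inequality, $\limsup_k\int_{t_1}^{t_2}\omega_k\,dt\leq C(U,\bPsi,t_1,t_2)M^{-2}$.
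Hence $\omega_k\to0$ in $L^1(t_1,t_2)$.

Moreover, $\int_U(\p_t\uu_k\wedge\uu_k)\cdot\bPsi$ converges weakly in
$L^2(t_1,t_2)$ to $\int_U(\p_t\uu\wedge\uu)\cdot\bPsi$, by \eqref{mainconv} and the
bound on $\ell_k$. So \eqref{wedge} gives \eqref{weakOF} for this $\bPsi$ and a.e.
$t\in(t_1,t_2)$.

To make the exceptional set of times independent of $\bPsi$, let $t_1,t_2$ be
rational, let $U$ be a finite union of discs with rational centres and radii, and
let $\bPsi$ range over a countable subset of $C_c^1(U;\R^3)$ that is dense in the
$C^1$ norm. These are countably many choices, and the left side of \eqref{weakOF}
is continuous in $\bPsi$ for that norm.
\end{proof}

\end{document}
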